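# Exact symmetry breaking and uniqueness for rapidly rotating attractive Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correggi, Guo and Luo described the asymptotic transition from a giant vortex to a bright soliton in a rapidly rotating attractive condensate. We prove that the transition is exact at every sufficiently large angular velocity $\Omega$. There is a single critical coupling, which we compute up to a relative error $O(\Omega^{-1})$. Up to this coupling the ground state is exactly a centred vortex. Above it, all the way to collapse, no ground state has radial density. The ground state is unique modulo phase and rotation for all couplings in an interval $(0,a_0]$ independent of $\Omega$. We also obtain the energy with an optimal remainder and an explicit profile with a uniform rate. A main ingredient is a parametrization of the minimizers on the magnetic circle by discrete Gaussian distributions.

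## 1. Introduction and results

### 1.1 Setting

Consider
$$
\mathcal F(u)=Q(u)-\frac a2\|u\|_4^4,\qquad
Q(u)=\int_{\mathbb R^2}|(\nabla-i\Omega x^\perp)u|^2+\frac{\Omega^2}{8}(|x|^2-1)^2|u|^2\,dx .
$$
Here $0<a<a^*$, where $a^*$ is the best constant in $\frac{a^*}2\|v\|_4^4\le\|v\|_2^2\|\nabla v\|_2^2$. Let $E_{a,\Omega}$ be the minimum of $\mathcal F$ under $\|u\|_2=1$. We call the minimizers *ground states*.

On the angular mode $e^{in\theta}$, the form $Q$ defines the operator
$$
L_n=-\frac1r\partial_r r\partial_r+\Big(\frac nr-\Omega r\Big)^2+\frac{\Omega^2}8(r^2-1)^2\quad\text{in }L^2(r\,dr).
$$
Let $\lambda_n$ be its lowest eigenvalue and $\phi_n>0$ its normalized eigenfunction. Choose $N$ with $E_0:=\lambda_N=\min_n\lambda_n$, and choose $s\in\{\pm1\}$ with $\lambda_{N+s}\le\lambda_{N-s}$. Define the residual flux $\alpha=\alpha(\Omega)$ by
$$
\lambda_{N+s}-\lambda_N=\tfrac19(1-2s\alpha).
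$$
We show in Section 4 that, for large $\Omega$,
$$
|\alpha|\le\tfrac12,\qquad \alpha=\Omega-\sqrt2-N+O(\Omega^{-1}). \tag{1.1}
$$
This flux agrees with the one in [1] up to $o(1)$.

Put
$$
\sigma=a\sqrt\Omega,\qquad \beta=\frac3{\sqrt2},\qquad \chi(t)=\Big(\frac\beta\pi\Big)^{1/4}e^{-\beta t^2/2},\qquad \Gamma=\int\chi^4=\sqrt{\frac\beta{2\pi}} .
$$
The effective problem on $S^1=\mathbb R/2\pi\mathbb Z$ is
$$
e_{\alpha,\sigma}=\min_{\|h\|_2=1}\mathcal E(h),\qquad
\mathcal E(h)=\tfrac19\big(\|(-i\partial_\theta-\alpha)h\|_2^2-\alpha^2\|h\|_2^2\big)-\tfrac{\Gamma\sigma}2\|h\|_4^4 .
$$
We write $\sigma_c(\alpha)=\frac{\pi}{9\Gamma}(1-4\alpha^2)$.

### 1.2 Previous results

The best results we know for this problem are those of Correggi, Guo and Luo [1, Theorems 2.1–2.4]. As $\Omega\to\infty$, they prove the following.

* If $a\to0$, then $E_{a,\Omega}=E_0+e_{\alpha,\sigma}+o(1+\sigma^2)$. Ground states are $o(1)$-close to products whose angular factor almost minimizes $\mathcal E$.
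* If $(\alpha,\sigma)$ converges to a point with $\sigma<\sigma_c(\alpha)$, ground states approach a giant vortex profile and have no zeros in the bulk.
* If $\sigma\to\infty$ and $a\to0$, the angular profile converges to a soliton and $E_{a,\Omega}=E_0-\frac{3\Gamma^2}{16}\sigma^2+o(\sigma^2)$.
* For fixed $a$, one has $E_{a,\Omega}=E_0+\Omega\,\mathfrak e_a+o(\Omega)$, where $\mathfrak e_a$ is the minimum of a planar model problem.

These results give no rates. They also do not give exact symmetry, uniqueness, or a transition point at finite $\Omega$.

Rougerie [2] proved asymptotic giant vortex results for repulsive interactions, and Guo, Li and Luo [3] studied the collapse regime. Hong and Jin [4] proved uniqueness in a *non-rotating* toroidal trap, at a fixed effective coupling different from the critical one.

On the circle, the symmetry threshold is known [1, 5, 6], and elliptic-function solutions were studied by Kanamoto, Saito and Ueda [7]. Gustafson, Le Coz and Tsai [8] characterized the periodic and antiperiodic minimizers.

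### 1.3 New results

**Theorem 1.** There are $\Omega_0,a_0,C>0$ such that the following hold for every $\Omega\ge\Omega_0$.

**(i) Exact transition.** There is a number
$$
a_c(\Omega)=\frac{\pi(1-4\alpha^2)}{9\Gamma\sqrt\Omega}\big(1+O(\Omega^{-1})\big)
=\frac{\pi\big(1-4\operatorname{dist}(\Omega-\sqrt2,\mathbb Z)^2\big)}{9\Gamma\sqrt\Omega}+O(\Omega^{-3/2})
$$
with these properties. If $0<a\le a_c(\Omega)$, every ground state equals $f(r)e^{iN\theta}$ up to a phase, with $f>0$ on $(0,\infty)$. If $a_c(\Omega)<a<a^*$, no ground state has radial modulus.

**(ii) Uniqueness.** For $0<a\le a_0$, the ground state is unique up to a phase and a rotation. It can be chosen to depend continuously on $(a,\Omega)$.

**(iii) Energy.** For $0<a<a^*$,
$$
|E_{a,\Omega}-E_0-e_{\alpha,\sigma}|\le C\,\frac{1+\sigma^4}{\Omega}.
$$

**(iv) Profile.** For $0<a\le a_0$, after a phase change and a rotation,
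$$
\big\|u-\Omega^{1/4}\chi\big(\sqrt\Omega(r-1)\big)e^{iN\theta}h_{\alpha,\sigma}(\theta)\big\|_{L^2(\mathbb R^2)}\le C(\Omega^{-1/2}+a),
$$
where $h_{\alpha,\sigma}$ is the explicit function of Theorem 2.

**(v) Optimality of (iii).** If $\sigma\to\infty$ and $a\to0$, then
$$
E_{a,\Omega}=E_0+e_{\alpha,\sigma}+(c_4+o(1))\frac{\sigma^4}\Omega,\qquad
c_4=\frac{3\beta\Gamma^4}{40}\big(4-\log(8-4\sqrt3)\big)>0 .
$$

The critical coupling and half-integer flux are included. Parts (ii) and (iv) cover the weak and intermediate regimes of [1] and an initial interval of its strong regime. We do not claim uniqueness for $a_0<a<a^*$. Together with [1], part (v) gives $\mathfrak e_a=-\frac{3\Gamma^2}{16}a^2+c_4a^4+o(a^4)$ as $a\to0$.

For $b>0$ and $d\in\mathbb R$, consider the probability distribution on $\mathbb Z+\frac12$ with weights proportional to $e^{-bx^2+2dx}$. Let $A(b,d)$ be its mean and $D(b,d)$ its variance.

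**Theorem 2.** Let $|\alpha|\le\frac12$ and $\sigma>0$. The circle minimizer $h_{\alpha,\sigma}$ is unique up to a phase and a rotation. It equals $(2\pi)^{-1/2}$ if $\sigma\le\sigma_c(\alpha)$. If $\sigma>\sigma_c(\alpha)$, then
$$
h_{\alpha,\sigma}(\theta)=\frac1{\sqrt{18\Gamma\sigma}}\sum_{j\in\mathbb Z}\frac{e^{ij\theta}}{\cosh(bj-d)},
$$
where $(b,d)$ is the unique solution of $A(b,d)=\alpha$ and $D(b,d)=9\Gamma\sigma/4\pi$. For $\sigma\ne\sigma_c(\alpha)$, the minimizer is nondegenerate in the sense of Section 3.

Uniqueness also shows that zeros do enter the bulk, however small $\sigma>0$ is.

**Corollary 3.** Fix $\sigma>0$ and let $a=\sigma/\sqrt\Omega$. For every large integer $l$ there is $\Omega\in(l+\sqrt2,\,l+1+\sqrt2)$ for which the ground state has a zero in $\{||x|-1|\le\Omega^{-1/2}\}$.

**Notation.** We write $\mathbf e_j=(2\pi)^{-1/2}e^{ij\theta}$, $h=\sum h_j\mathbf e_j$ and $u=\sum u_n(r)\mathbf e_n$. The quadratic part of $\mathcal E$ is
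$$
K^\circ(h)=\sum_j\omega_j^\circ|h_j|^2,\qquad \omega_j^\circ=\tfrac19(j^2-2\alpha j)\ge0 .
$$
The diamagnetic and Gagliardo–Nirenberg inequalities give
$$
\tfrac{a^*}2\|u\|_4^4\le\|u\|_2^2\,Q(u),\qquad \|u\|_6^3\le C\|u\|_2\,Q(u). \tag{1.2}
$$

## 2. Positivity of the angular modes

We first remove the continuous symmetries. Taking moduli of Fourier coefficients goes back to the Hardy–Littlewood majorant property. Its use for ground states follows [9, 10].

**Lemma 4.** After a phase change and a rotation, a ground state satisfies $u_n>0$ on $(0,\infty)$ for $n$ in a set $n_0+\ell\mathbb Z$, where $\ell\ge0$, and $u_n=0$ for all other $n$. Its modulus is radial if and only if $\ell=0$. The same description of the coefficients holds for circle minimizers with $\sigma>0$.

*Proof.* Ground states are smooth. Put $v=\sum|u_n|\mathbf e_n$. Then $\|v\|_2=1$ and $Q(v)\le Q(u)$. Moreover,
$$
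\|u\|_4^4=\frac1{2\pi}\sum_{n_1+n_2=n_3+n_4}\int u_{n_1}u_{n_2}\bar u_{n_3}\bar u_{n_4}\,r\,dr\le\|v\|_4^4 .
$$
Thus $v$ is a ground state and both inequalities are equalities. Its equation reads
$$
(L_n-\mu)v_n=\frac a{2\pi}\sum_{n_1+n_2-n_3=n}v_{n_1}v_{n_2}v_{n_3}\ge0 .
$$
By the strong maximum principle, each $v_n$ is positive or identically zero. The equation also shows that $\{n:v_n\not\equiv0\}$ is closed under $(n_1,n_2,n_3)\mapsto n_1+n_2-n_3$. It is therefore a coset $n_0+\ell\mathbb Z$.

Equality in $Q(v)\le Q(u)$ gives $u_n=e^{i\gamma_n}v_n$ with constant $\gamma_n$. Equality in the quartic term gives $\gamma_{n+\ell}+\gamma_{n-\ell}=2\gamma_n$ modulo $2\pi$. So the phases are affine in $n$, and a phase change and a rotation remove them.

If $\ell\ge1$, the $\ell$-th Fourier coefficient of $|v|^2$ is positive, so $|v|$ is not radial. On the circle the proof is the same, without the variable $r$. ∎

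We call minimizers with nonnegative coefficients *positive*. It suffices to prove uniqueness among them.

## 3. The circle problem: proof of Theorem 2

Let $Y$ be the real space of functions in $H^1(S^1)$ with real Fourier coefficients. Equivalently, $h(-\theta)=\overline{h(\theta)}$. At a normalized critical point $h\in Y$, put $\mu=K^\circ(h)-\Gamma\sigma\|h\|_4^4$. The second variation is
$$
\mathcal H(\eta)=K^\circ(\eta)-\mu\|\eta\|_2^2-\Gamma\sigma\int\big(|h|^2|\eta|^2+2(\operatorname{Re}\bar h\eta)^2\big),\qquad \eta\in Y,\ \eta\perp h .
$$
We call $h$ *nondegenerate* if $\mathcal H(\eta)>0$ for all such $\eta\ne0$. By compactness, $\mathcal H$ is then coercive in $H^1$.

Put $g=9\Gamma\sigma$. At $h=\mathbf e_0$, with $x_j=\eta_j+\eta_{-j}$ and $y_j=\eta_j-\eta_{-j}$, we have
$$
\mathcal H(\eta)=\frac1{18}\sum_{j\ge1}\Big[(jy_j-2\alpha x_j)^2+\Big(j^2-4\alpha^2-\frac g\pi\Big)x_j^2\Big]. \tag{3.1}
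$$
Hence $\mathbf e_0$ is nondegenerate for $\sigma<\sigma_c(\alpha)$. For $\sigma>\sigma_c(\alpha)$ it is not a minimizer. Neither is any other $\mathbf e_j$, since $\mathcal E(\mathbf e_j)\ge\mathcal E(\mathbf e_0)$.

**Step 1: the moment map.** Let $\Theta(b,d)=\sum_{x\in\mathbb Z+1/2}e^{-bx^2+2dx}$. The Hessian of $\log\Theta$ is the covariance matrix of $(-x^2,2x)$, which is positive definite. Therefore $\nabla\log\Theta=(-D-A^2,2A)$ is injective on the half-plane $b>0$. Consequently,
$$
(b,d)\mapsto(A,D)\ \text{ is injective and has invertible differential.} \tag{3.2}
$$
Since $x^2\ge\frac14$, with strict inequality on a set of positive probability,
$$
D>\tfrac14-A^2. \tag{3.3}
$$
Jacobi's triple product gives
$$
\Theta=C(b)\cosh d\,\prod_{j\ge1}(1+e^{-2bj+2d})(1+e^{-2bj-2d}).
$$
Put $t_j=\tanh(bj-d)$ and $f_j=\operatorname{sech}(bj-d)$. Differentiating $\log\Theta$ once and twice in $d$ yields
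$$
2A=-\lim_{M\to\infty}\sum_{|j|\le M}t_j,\qquad 4D=\sum_jf_j^2. \tag{3.4}
$$
For fixed $b$, the mean $A$ is an increasing bijection of $\mathbb R$, because $\partial_dA=2D$ and $A(b,d+b)=A(b,d)+1$.

**Step 2: a family of solutions.** Let $F=F_{b,d}=2^{-1/2}\sum f_je^{ij\theta}$. By (3.4), $\|F\|_2^2=4\pi D$. The identity $f_jf_{j+l}\sinh bl=t_{j+l}-t_j$ telescopes to
$$
|F|^2=2D+\sum_{l\ne0}\frac{l}{\sinh bl}\,e^{il\theta}. \tag{3.5}
$$
Also $f_{j+l}/\sinh bl=f_j(\coth bl-t_{j+l})$. Thus multiplying $F$ by $|F|^2$ multiplies its $j$-th coefficient by $2D+T_j$, where
$$
T_j=\sum_{l\ne0}l(\coth bl-t_{j+l}).
$$
Summation by parts and (3.4) give
$$
T_{j+1}-T_j=-\sum_n(n-j)(t_{n+1}-t_n)=2j+1-2A .
$$
So $T_j-(j-A)^2$ does not depend on $j$. Therefore, for a smooth real function $\nu(b,d)$,
$$
(-i\partial_\theta-A)^2F-|F|^2F=\nu F. \tag{3.6}
$$

**Step 3: classification.** By conjugation we may assume $0\le\alpha\le\frac12$. Let $h$ be a positive minimizer with Fourier support $n_0+\ell\mathbb Z$, where $\ell\ge1$.

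We first show that $\ell=1$. In order of increasing distance from $\alpha$, the integers are $0,1,-1,2,\dots$. In the same order the support is $n_0,\,n_0+\ell',\,n_0-\ell',\,n_0+2\ell',\dots$, for a suitable $n_0$ and $\ell'=\pm\ell$. Hence $|n_0+j\ell'-\alpha|\ge|j-\alpha|$ for all $j$. If $\ell\ge2$, the inequality is strict for large $|j|$. Then $\sum_jh_{n_0+j\ell'}\mathbf e_j$ has the same $L^2$ and $L^4$ norms as $h$ and smaller energy, which is impossible.

It follows that $W=\frac g2|h|^2$ has strictly positive Fourier coefficients. So it has minimal period $2\pi$ and is maximal at $0$. The function $\psi=\sqrt g\,e^{-i\alpha\theta}h$ solves
$$
-\psi''-|\psi|^2\psi=\nu\psi \tag{3.7}
$$
for some real $\nu$. The quantity $|\psi'|^2+\nu|\psi|^2+\frac12|\psi|^4$ is constant, so $W''=-6W^2-4\nu W+\text{const}$. Thus $W'^2$ is a cubic polynomial in $W$ with leading coefficient $-4$.

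The nonconstant periodic solutions that are maximal at $0$ have the form $\text{const}+k_0^2\operatorname{dn}^2(k_0\theta)$. The period forces $k_0=\mathsf K/\pi$, where $\mathsf K,\mathsf K'$ are the complete elliptic integrals. With $b=\pi\mathsf K'/\mathsf K$, the classical Fourier series [11, §22.11] is
$$
(\mathsf K/\pi)^2\operatorname{dn}^2(\mathsf K\theta/\pi)=\text{const}+\sum_{l\ge1}\frac{l\cos l\theta}{\sinh bl}.
$$

Choose $d$ with $A(b,d)=\alpha$. By (3.5), $g|h|^2-|F|^2$ is constant. By (3.6), both $h$ and $F$ are eigenfunctions of $(-i\partial_\theta-\alpha)^2-g|h|^2$.

This operator has strictly negative off-diagonal entries in the Fourier basis. By the Perron–Frobenius argument, its lowest eigenvalue is simple and has an eigenvector with positive coefficients. Neither $h$ nor $F$ is orthogonal to that eigenvector, so $\sqrt g\,h=cF$ with $c>0$. Since $|F|$ is not constant, $c=1$. Hence $g=4\pi D$, and (3.3) gives $\sigma>\sigma_c(\alpha)$.

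For $0<\sigma\le\sigma_c(\alpha)$, a positive minimizer is therefore a single mode. It is $\mathbf e_0$, because $|\alpha|<\frac12$ in this case. For $\sigma>\sigma_c(\alpha)$, it is not a single mode, so it equals $g^{-1/2}F_{b,d}$. The pair $(b,d)$ is unique by (3.2).

**Step 4: nondegeneracy for $\sigma>\sigma_c(\alpha)$.** We have $\mathcal H\ge0$. If $\mathcal H(\eta)=0$, then $\xi=e^{-i\alpha\theta}\eta$ solves on $\mathbb R$
$$
-\xi''-2|\psi|^2\xi-\psi^2\bar\xi-\nu\xi=\dot\nu\,\psi,\qquad \xi(-\theta)=\overline{\xi(\theta)},
$$
for some $\dot\nu\in\mathbb R$. Such solutions are determined by $\xi(0)\in\mathbb R$, $\xi'(0)\in i\mathbb R$ and $\dot\nu$. They form a real space $\mathcal N$ of dimension at most three.

The functions $\kappa e^{-iA(b,d)\kappa\theta}F_{b,d}(\kappa\theta)$ solve (3.7) with varying $\nu$. Differentiating at $\kappa=1$ gives a linear map $(\dot\kappa,\dot b,\dot d)\mapsto\xi\in\mathcal N$, where
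$$
e^{i\alpha\theta}\xi=\dot F+\dot\kappa F+\theta\big[\dot\kappa(F'-i\alpha F)-i\dot AF\big].
$$
Suppose this function is periodic and orthogonal to $F$. Then the bracket vanishes. Multiplying it by $\bar F$ and taking real parts gives $\dot\kappa(|F|^2)'=0$. Hence $\dot\kappa=0$, and then $\dot A=0$. Orthogonality gives $\dot D=0$, so $\dot b=\dot d=0$ by (3.2).

In particular the map is injective, hence onto $\mathcal N$. The same implication now applies to $\eta$ and gives $\eta=0$. ∎

## 4. The linear problem

Put $\varepsilon=\Omega^{-1/2}$ and
$$
K(u)=Q(u)-E_0\|u\|_2^2,\quad \omega_j=\lambda_{N+j}-E_0,\quad \Phi_j=\phi_{N+j}\mathbf e_{N+j},\quad \chi_\varepsilon(r)=\varepsilon^{-1/2}\chi\Big(\frac{r-1}\varepsilon\Big).
$$

**Lemma 5.** For large $\Omega$, we have (1.1), $E_0=\beta\Omega+O(1)$, and the following.

(a) $\omega_j=\omega_j^\circ$ for $j\in\{0,s\}$. For all other $j$ we have $\omega_j^\circ\ge cj^2$, and $\omega_j=\omega_j^\circ(1+O(\varepsilon^2|j|))$ if $|j|\le1/\varepsilon$.

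(b) If $z\perp\Phi_j$ for all $|j|\le1/(3\varepsilon)$, then
$$
\|z\|_2^2\le C\varepsilon^2K(z),\qquad Q(z)\le CK(z),\qquad \|z\|_4^4\le C\varepsilon^2K(z)^2 .
$$

(c) For $|j|\le1/\varepsilon$, we have $\|\phi_{N+j}\|_\infty\le C\varepsilon^{-1/2}$ and $\|\phi_{N+j}-\chi_\varepsilon\|_{L^2(r\,dr)}\le C\varepsilon(1+|j|)$.

(d) Let $\mathbf j=(j_1,\dots,j_4)$ have mean $\bar\jmath$ and satisfy $|j_i|\le1/\varepsilon$. Then
$$
\varepsilon\int\prod_i\phi_{N+j_i}\,r\,dr=\Gamma\exp\Big(-\frac{8\beta}{81}\varepsilon^2\sum_i(j_i-\bar\jmath)^2\Big)+O\big(\varepsilon^2(1+|\mathbf j|)\big).
$$

*Proof.* Put $q=\varepsilon(n-\Omega)$. We use two facts from [1, Lemma 3.2 and the proof of Lemma 3.3].

* For fixed $l$, the $l$-th eigenvalue of $\varepsilon^2L_n$ is $(2l-1)\beta+q^2/9+o(1)$, uniformly for bounded $q$.
* The potential of $L_n$ is at least $c\min\{(n-\Omega)^2,\Omega^2\}$.

By the second fact, we can fix $q_0\ge2$ such that $\lambda_n\ge(\beta+1)\Omega$ for $|q|>q_0$.

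Let $|q|\le q_0$. The unitary substitution $r=1+\varepsilon t$, $\phi=(\varepsilon r)^{-1/2}\psi(t)$ turns $\varepsilon^2L_n$ into $-\partial_t^2+V$, where
$$
V=\frac{(q-2t-\varepsilon t^2)^2-\varepsilon^2/4}{(1+\varepsilon t)^2}+\frac18(2t+\varepsilon t^2)^2 .
$$
Its Taylor coefficients $V_l(q,t)$ in $\varepsilon$ are polynomials of parity $(-1)^l$ under $(q,t)\mapsto(-q,-t)$. The first two are
$$
V_0=\beta^2\big(t-\tfrac49q\big)^2+\tfrac19q^2,\qquad V_1=-2q^2t+6qt^2-\tfrac72t^3 .
$$
The Rayleigh–Schrödinger recursion in the Hermite basis produces
$$
\sum_{l=0}^3\varepsilon^lP_l(q,t)\chi\big(t-\tfrac49q\big),\qquad \sum_{l=0}^3\varepsilon^l\mu_l(q).
$$
Here $P_0=1$, the corrections are orthogonal to the leading term, and $P_l,\mu_l$ are polynomials of parity $(-1)^l$. The first correction $\mu_1$ is the Gaussian expectation of $V_1$, so
$$
\mu_0=\beta+\frac{q^2}9,\qquad \mu_1=\frac{2\sqrt2}9\,q-\frac{8}{729}\,q^3 .
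$$

Cut off smoothly to $|t|\le1/(2\varepsilon)$. This gives a quasimode of norm $1+O(\varepsilon^2)$ with residual $O(\varepsilon^4)$. By the spectral gap, the eigenvalue is approximated to $O(\varepsilon^4)$. The normalized quasimode approximates the eigenfunction to $O(\varepsilon^4)$ in the graph norm of $\varepsilon^2L_n$. By (1.2), the error in $L^4(r\,dr)$ is $O(\varepsilon^{7/2})$.

Since $\mu_2$ is even and $\mu_3$ is odd, we obtain
$$
\lambda_n=\beta\Omega+c_0+\tfrac19(n-\Omega+\sqrt2)^2+O\big(\varepsilon^2(1+|n-\Omega|)^3\big) \tag{4.1}
$$
with a constant $c_0$. This also holds for real $n$, which gives the comparison with the flux of [1].

The error in (4.1) is $O(1+|n-\Omega|)$, so $N=\Omega+O(1)$. Taking $n=N$ and $n=N\pm1$ gives the expansion in (1.1), together with $-C\varepsilon^2\le s\alpha\le\frac12$. Then (4.1) gives (a).

Formula (4.1) and the two quoted facts give $K(z)\ge c\Omega\|z\|_2^2$ in (b). The other two bounds in (b) follow from $E_0=O(\Omega)$ and (1.2).

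The $L^2$ estimate in (c) follows from the quasimode. For $r\ge\frac12$ we have $r\phi_n^2\le2\|\phi_n\|\|\phi_n'\|\le C/\varepsilon$. On $(0,\frac12)$ the potential exceeds $\lambda_n$, so $\phi_n$ is increasing there. This proves (c).

Finally, the left side of (d) equals $G_0(\mathbf q)+\varepsilon G_1(\mathbf q)+O(\varepsilon^2)$, where $q_i=\varepsilon(N+j_i-\Omega)$. The term $G_0=\int\prod_i\chi(t-\frac49q_i)\,dt$ is the stated exponential. The function $G_1$ is smooth and odd, so $G_1=O(|\mathbf q|)$. ∎

## 5. An exact reduction to the circle

Put
$$
m=1+\sigma,\qquad \delta=m\varepsilon=\Omega^{-1/2}+a .
$$
We assume that $\delta$ is small. Constants do not depend on $a$ or $\Omega$.

Give $Y$ the norm $\|h\|_Y^2=\|h\|_2^2+m^{-2}\|h'\|_2^2$. Let $Z$ be the space of finite-energy functions with real angular components that are orthogonal to every $\Phi_j$. Give it the norm $\|w\|_Z^2=m^{-2}K(w)$. Define
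$$
Sh=\sum_j\kappa_jh_j\Phi_j,\qquad \kappa_0=\kappa_s=1,\qquad \kappa_j=(\omega_j^\circ/\omega_j)^{1/2}\quad(j\ne0,s).
$$
Every finite-energy $u$ with real components is uniquely $Sh+w$ with $(h,w)\in Y\times Z$. The factors $\kappa_j$ are chosen so that
$$
K(Sh+w)=K^\circ(h)+K(w). \tag{5.1}
$$

**Lemma 6.** For $\|h\|_Y\le1$ and $\|w\|_Z\le1$,
$$
\big|\|Sh\|_2^2-\|h\|_2^2\big|+\|w\|_2^2\le C\delta^2, \tag{5.2}
$$
$$
\big|\varepsilon\|Sh\|_4^4-\Gamma\|h\|_4^4\big|\le Cm\delta^2,\qquad
\varepsilon\big|\|Sh+w\|_4^4-\|Sh\|_4^4\big|\le Cm\delta, \tag{5.3}
$$
$$
\|Sh+w-\chi_\varepsilon e^{iN\theta}h\|_2\le C\delta. \tag{5.4}
$$

*Proof.* Write $h=h_<+h_>$, where $h_<$ contains the modes $|j|\le1/(3\varepsilon)$. Cauchy–Schwarz gives $\sum|h_j|\le C\sqrt m$, and $\|h_>\|_2\le C\delta$. Let $v=Sh_<$, and let $z$ be any of $Sh_>$, $w$ and $Sh_>+w$. Lemma 5 gives
$$
\varepsilon\|v\|_\infty^2\le Cm,\qquad \|z\|_2\le C\delta,\qquad \varepsilon\|z\|_4^4\le Cm\delta^3. \tag{5.5}
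$$
For $|j|\le1/\varepsilon$ we have $\kappa_j=1+O(\varepsilon^2|j|)$. Together with (5.5) and Lemma 5(c), this proves (5.2) and (5.4).

The second bound in (5.3) follows by comparing both terms with $\varepsilon\|v\|_4^4$, since $\varepsilon\int(|v|^3|z|+|z|^4)\le Cm\delta$.

For the first bound in (5.3), use
$$
|v+z|^4=|v|^4+4|v|^2\operatorname{Re}\bar vz+O(|v|^2|z|^2+|z|^4)
$$
for $Sh_<+Sh_>$ and for $h_<+h_>$. Both remainders contribute $O(m\delta^2)$.

The other terms are sums over $j_1+j_2=j_3+j_4$ in which at least three indices have modulus at most $1/(3\varepsilon)$. All four indices then have modulus at most $1/\varepsilon$. By Lemma 5(a) and (d), the corresponding coefficients differ by at most
$$
C\varepsilon^2(1+|\mathbf j|^2)\le C\varepsilon^2\sum_{i<l}(1+|j_i|)(1+|j_l|).
$$
The last inequality holds because the largest $|j_i|$ is at most three times the second largest. Young's inequality bounds the total by
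$$
C\varepsilon^2\Big(\sum(1+|j|)^2h_j^2\Big)\Big(\sum|h_j|\Big)^2\le C\varepsilon^2m^3=Cm\delta^2 .\qquad∎
$$

**A priori bounds.** Let $u$ be a ground state with real components. Since $\mathcal F(u)\le E_0$ and $a$ is small, (1.2) gives $K(u)\le C\varepsilon^{-2}$.

Write $u=v+z$, where $v=\sum_{|j|\le1/(3\varepsilon)}c_j\Phi_j$ and $z$ is as in Lemma 5(b). We have $\sum c_j^2\le1$ and $\sum j^2c_j^2\le C(1+K(u))$. Weighted Cauchy–Schwarz then gives
$$
\varepsilon\|v\|_4^4\le\varepsilon\|v\|_\infty^2\le C\Big(\sum|c_j|\Big)^2\le C(1+K(u))^{1/2}.
$$
Hence
$$
K(u)\le\tfrac a2\|u\|_4^4\le C\sigma(1+K(u))^{1/2}+Ca\varepsilon^2K(u)^2 .
$$
The last term is at most $CaK(u)$ and can be absorbed. Thus $K(u)\le Cm^2$.

By (5.1) and Lemma 5(a), the decomposition $u=Sh+w$ satisfies $\|h\|_Y+\|w\|_Z\le C$. By (5.2), $\|h\|_2=1+O(\delta^2)$.

The circle minimizer $h^\circ:=h_{\alpha,\sigma}$ satisfies $K^\circ(h^\circ)\le C\sigma(1+K^\circ(h^\circ))^{1/2}$ for the same reason. Hence $\|h^\circ\|_Y\le C$. Fix $B$ much larger than these constants and set
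$$
\mathcal U=\{h\in Y:\ \|h\|_Y<B,\ \|h\|_2>\tfrac12\}.
$$

We remove the mass constraint by defining, with $u=Sh+w$,
$$
R(h,w)=\frac{\mathcal F(u/\|u\|_2)-E_0}{m^2}+(\|u\|_2^2-1)^2,\qquad
R^\circ(h)=\frac{\mathcal E(h/\|h\|_2)}{m^2}+(\|h\|_2^2-1)^2 .
$$
Their minimizers are exactly the normalized minimizers with real components. Each derivative of $R^\circ$ is uniformly bounded on $\mathcal U$. For $\eta\perp h^\circ$ and $x\in\mathbb R$,
$$
\tfrac12(R^\circ)''(h^\circ)[xh^\circ+\eta,\,xh^\circ+\eta]=4x^2+m^{-2}\mathcal H(\eta). \tag{5.6}
$$

We write $O_*(\rho)$ for a function whose derivatives of each order $l\ge0$ are bounded by $C_l\rho$.

**Proposition 7.** For $h\in\mathcal U$, the function $R(h,\cdot)$ has a unique minimizer $w(h)$ in $\{\|w\|_Z\le B\}$. Moreover,
$$
w(h)=O_*(\delta),\qquad \widehat R(h):=R(h,w(h))=R^\circ(h)+O_*(\delta^2).
$$
The function $\widehat R$ is invariant under $h\mapsto-h$ and under $h_j\mapsto(-1)^jh_j$. For $\sigma$ in a bounded interval $[0,\sigma_1]$, the estimates also hold for derivatives in $\sigma$.

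*Proof.* The errors in (5.2) and (5.3) are homogeneous polynomials in $(h,w)$. By polarization, their derivatives obey the same bounds on bounded sets. With (5.1), this gives
$$
R(h,0)=R^\circ(h)+O_*(\delta^2),\qquad R(h,w)=R(h,0)+\frac{\|w\|_Z^2}{\|h\|_2^2}+\mathcal B(h,w), \tag{5.7}
$$
where $\mathcal B=O_*(\delta)$ and $\mathcal B(h,0)=0$.

Thus $R$ is uniformly convex in $w$. Its minimizer solves the contraction equation
$$
w=-\tfrac12\|h\|_2^2\,\nabla_w\mathcal B(h,w).
$$
Differentiating this equation gives $w(h)=O_*(\delta)$. Then $\mathcal B(h,w(h))=\int_0^1D_w\mathcal B(h,tw(h))\,w(h)\,dt=O_*(\delta^2)$, which proves the estimate for $\widehat R$.

The invariances come from $u\mapsto-u$ and $u(x)\mapsto(-1)^Nu(-x)$. Finally, $R$ depends on $\sigma$ only through the smooth coefficients $m^{-2}$ and $\sigma m^{-2}$, which gives the last assertion. ∎

Consequently, if $u=Sh+w$ is a ground state with real components, then
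$$
w=w(h),\qquad h\text{ minimizes }\widehat R\text{ on }\mathcal U,\qquad R^\circ(h)\le\min R^\circ+C\delta^2. \tag{5.8}
$$
If $u$ is positive, then $h_j\ge0$, and $h_j=0$ exactly when $u_{N+j}\equiv0$.

**Proof of Theorem 1(iii).** For small $\delta$, Proposition 7 gives
$$
|E_{a,\Omega}-E_0-e_{\alpha,\sigma}|=m^2|\min\widehat R-\min R^\circ|\le Cm^2\delta^2=Cm^4/\Omega .
$$
If $a$ is bounded away from zero, then $\sigma^4/\Omega\ge c\Omega$. The estimate is then immediate from $0\le E_{a,\Omega}\le E_0\le C\Omega$ and $|e_{\alpha,\sigma}|\le Cm^2\le C\Omega$. ∎

## 6. Uniqueness and the profile

We prove that, for small $\delta$, the positive ground state $u=Sh+w$ is unique and satisfies
$$
\|h-h^\circ\|_Y\le C\delta. \tag{6.1}
$$
By contradiction, it suffices to prove this along a subsequence of any sequence of parameters with $\delta\to0$. We may assume that $s$ is constant and that
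$$
\alpha\to\alpha_*\in[-\tfrac12,\tfrac12],\qquad \sigma\to\sigma_*\in[0,\infty].
$$

We use two observations.

**Compactness.** Suppose $\sigma_*<\infty$. By (5.8) and the compact embedding $H^1(S^1)\subset L^4(S^1)$, both $h$ and $h^\circ$ approach in $H^1$ the set of positive circle minimizers for $(\alpha_*,\sigma_*)$.

**Sign change.** Suppose the support of $(h_j)$ is $\ell\mathbb Z$ with $\ell\ge1$. Then $e^{-iN\pi/\ell}u(r,\theta+\pi/\ell)$ is a ground state with real components. So $\widehat R$ has a second minimizer $\tilde h\ne h$, given by
$$
\tilde h_{j\ell}=(-1)^jh_{j\ell}. \tag{6.2}
$$

### 6.1 Away from the critical curve

Suppose $\sigma_*\ne\sigma_c(\alpha_*)$. We claim that, for every choice of positive ground states,
$$
\|h-h^\circ\|_Y\to0,\qquad (R^\circ)''(h^\circ)\ge c>0\ \text{ on }Y. \tag{6.3}
$$
For finite $\sigma_*$, this follows from compactness, Theorem 2 and (5.6). When $\sigma_*=0$ we have $|\alpha_*|<\frac12$, so the limiting minimizer is $\mathbf e_0$ and (3.1) applies.

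Now let $\sigma_*=\infty$. Put $k=9\Gamma/4$ and $H(y)=\sqrt{k/2}\operatorname{sech}(ky)$. We use [1, Proposition 5.6], which states the following.

* One has $e_{\alpha,\sigma}=-\frac{3\Gamma^2}{16}\sigma^2+o(\sigma^2)$.
* If $\|f\|_2=1$ and $\mathcal E(f)=e_{\alpha,\sigma}+o(\sigma^2)$, then $\sigma^{-1/2}f(\cdot/\sigma)-H\to0$ in $L^2(-\pi\sigma,\pi\sigma)$, up to a subsequence, phases and rotations.

This applies to $h/\|h\|_2$ and to $h^\circ$. Their rescalings are bounded in $H^1$, so the convergence is also uniform. Nonnegative Fourier coefficients imply $|f(\theta)|\le f(0)$. Since $H$ has its only maximum at $0$, the phases and the rescaled translations tend to zero and can be omitted.

Thus $\|h-h^\circ\|_2\to0$. The functions $h$, $h^\circ$ and $(h+h^\circ)/2$ all have mass $1+o(1)$, and their quartic energies agree up to $o(m^2)$. The parallelogram identity gives
$$
m^{-2}K^\circ\Big(\frac{h-h^\circ}2\Big)=\frac{R^\circ(h)+R^\circ(h^\circ)}2-R^\circ\Big(\frac{h+h^\circ}2\Big)+o(1)\le o(1).
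$$
This proves the first part of (6.3).

If the second part failed, there would be $\eta\perp h^\circ$ with $\|\eta\|_Y=1$ and $m^{-2}\mathcal H(\eta)\to0$. The multiplier in $\mathcal H$ satisfies $\mu/\sigma^2\to-k^2/9$. Let $\xi_1+i\xi_2\in H^1(\mathbb R)$ be a weak local limit of $\sigma^{-1/2}\eta(\cdot/\sigma)$. Then $\xi_1$ is even and orthogonal to $H$, and $\xi_2$ is odd. Lower semicontinuity gives
$$
\langle L_+\xi_1,\xi_1\rangle+\langle L_-\xi_2,\xi_2\rangle\le0,\qquad L_\pm=\tfrac19(-\partial_y^2+k^2)-(2\pm1)\Gamma H^2 .
$$
By Weinstein [12], the form of $L_-$ is nonnegative and vanishes only on $\mathbb RH$. The form of $L_+$ is nonnegative on $H^\perp$ and vanishes there only on $\mathbb RH'$. By parity, $\xi_1=\xi_2=0$.

The integral term in $m^{-2}\mathcal H(\eta)$ therefore tends to zero. The remaining terms are at least $c\|\eta\|_Y^2$, a contradiction. This proves (6.3).

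By (6.3) and Proposition 7, $\widehat R$ is uniformly convex on a ball of fixed radius about $h^\circ$. This ball contains $h$ for every positive ground state, so the positive ground state is unique. Since $\widehat R'(h^\circ)=O(\delta^2)$, we also get
$$
\|h-h^\circ\|_Y\le C\delta^2. \tag{6.4}
$$

We record the symmetry of $u$. If $\sigma_*<\sigma_c(\alpha_*)$, then $h^\circ=\mathbf e_0$ and $h_0>0$. The function (6.2) would lie in the same ball, so $\ell=0$ and $u=f(r)e^{iN\theta}$. If $\sigma_c(\alpha_*)<\sigma_*<\infty$, the limit of $h$ has several nonzero modes, so $|u|$ is not radial.

### 6.2 Near the critical curve

Suppose $\sigma_*=\sigma_c(\alpha_*)$. The argument below applies to all small $\varepsilon$ and all $(\alpha,\sigma)$ in a fixed small neighbourhood of $(\alpha_*,\sigma_*)$. In this neighbourhood $\delta\asymp\varepsilon$. Use the coordinates
$$
h=\varrho\,(\cos\vartheta\,\mathbf e_0+\sin\vartheta\,\mathbf e_s)+y,\qquad y\perp\mathbf e_0,\mathbf e_s .
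$$
There are two cases.

* **Case A: $\sigma_*>0$.** The limiting positive minimizer is $\mathbf e_0$. By (3.1), the kernel of its Hessian is spanned by $(1+2\alpha_*)\mathbf e_1+(1-2\alpha_*)\mathbf e_{-1}$, whose $\mathbf e_s$ component is nonzero. We take $\vartheta$ in a small interval about $0$.
* **Case B: $\sigma_*=0$.** Then $\alpha_*=s/2$. The limiting minimizers form the circle $\varrho=1$, $y=0$. We take all $\vartheta\in\mathbb R/2\pi\mathbb Z$.

In both cases $R^\circ$ and $\widehat R$ are uniformly convex in $(\varrho,y)$ on a fixed small ball about $(1,0)$. By compactness, after shrinking the parameter neighbourhood, both $h$ and $h^\circ$ lie in this coordinate region, with $\vartheta\in[0,\pi/2]$.

Minimize each functional over $(\varrho,y)$. By the implicit function theorem and Proposition 7, the partial minimizers and minimum values are smooth in $(\vartheta,\sigma)$. Those of the two functionals differ by $O_*(\varepsilon^2)$.

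By the invariances in Proposition 7, the minimum values are even in $\vartheta$. In Case B they are also $\pi$-periodic. We can therefore write them as
$$
\Psi^\circ(p,\sigma)\quad\text{and}\quad\Psi(p,\sigma),\qquad p=\sin^2\vartheta .
$$
These functions are smooth up to the endpoints, and $\Psi-\Psi^\circ=O_*(\varepsilon^2)$. To see this, iterate the identity $f'(z)/z=\int_0^1f''(tz)\,dt$ for even $f$, using $z=\sin\vartheta$ near $p=0$ and $z=\cos\vartheta$ near $p=1$.

We claim that, for sufficiently small neighbourhoods,
$$
\Psi_{pp}\ge c\sigma,\qquad \Psi^\circ_{pp}\ge c\sigma,\qquad |\Psi_p-\Psi^\circ_p|\le C\sigma\varepsilon^2,\qquad \Psi_{p\sigma}(0,\sigma)\le-c. \tag{6.5}
$$

First, $m^2\Psi^\circ_p(0,\sigma)$ is the minimum of (3.1) under the condition $\eta_s=1$. This gives
$$
\Psi^\circ_p(0,\sigma)=\frac{1-4\alpha^2-9\Gamma\sigma/\pi}{81\,m^2\,(\omega^\circ_{-s}-\Gamma\sigma/2\pi)}. \tag{6.6}
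$$
At $(\alpha_*,\sigma_*)$ the last factor in the denominator is $(1+2s\alpha_*)^2/18>0$. So (6.6) vanishes at $\sigma=\sigma_c(\alpha)$ and has a negative $\sigma$-derivative nearby. This proves the last inequality in (6.5).

*Case A.* Since $\sigma$ is bounded below, it remains to show that $\Psi^\circ_{pp}(0,\sigma_*)>0$ for $\alpha=\alpha_*$. Let $b\to\infty$ and choose $d$ with $A(b,d)=\alpha_*$. For fixed $d$ we have $A(b,d)\to\frac12\tanh d$. Since $|\alpha_*|<\frac12$ and $A$ increases in $d$, the chosen $d$ stays bounded.

By Theorem 2, the normalized $F_{b,d}$ is the minimizer at $\sigma(b)=4\pi D/9\Gamma$. The difference $D-(\frac14-\alpha_*^2)$ is the expectation of $x^2-\frac14$, and $f_s/f_0\asymp e^{-b}$. Therefore
$$
\sigma(b)-\sigma_*\asymp e^{-2b},\qquad p(b)\asymp e^{-2b}.
$$
Expanding the equation $\Psi^\circ_p(p(b),\sigma(b))=0$ gives
$$
\Psi^\circ_{pp}(0,\sigma_*)\,p(b)=-\Psi^\circ_{p\sigma}(0,\sigma_*)\,(\sigma(b)-\sigma_*)+O(e^{-4b}).
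$$
By (6.6), it follows that $\Psi^\circ_{pp}(0,\sigma_*)>0$.

*Case B.* At $\sigma=0$ we have $w(h)=0$, and both functionals are even in $y$. Since $\kappa_0=\kappa_s=1$, both partial minimizers equal $(1,0)$. Hence
$$
\Psi(p,0)=\Psi^\circ(p,0)=\omega_s\,p
$$
exactly, for every nearby $\alpha$. Differentiating the partial minimum in $\sigma$ gives
$$
\Psi^\circ_\sigma(p,0)=-2\omega_s\,p-\frac\Gamma{4\pi}\big(1+2p(1-p)\big).
$$
In particular $\Psi^\circ_{pp\sigma}(p,0)=\Gamma/\pi$. Integrating in $\sigma$ from $0$ and using $\Psi-\Psi^\circ=O_*(\varepsilon^2)$ proves (6.5). The same integration gives $\Psi_p(1,\sigma)>0$ for $\sigma>0$.

*Conclusion.* Let $\sigma>0$. By (6.5), $\Psi$ and $\Psi^\circ$ have unique minimizers $p$ and $p^\circ$. These determine $h$ and $h^\circ$, so the positive ground state is unique. Strong convexity gives
$$
c\sigma|p-p^\circ|\le C\sigma\varepsilon^2 .
$$
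Hence the two angles differ by $O(\varepsilon)$, which proves (6.1).

If $p>0$, then $p<1$ as well, so $h_0,h_s>0$ and $|u|$ is not radial. If $p=0$, then $h_0>0$ and $h_s=0$. The function (6.2) would have the same $\vartheta$, $\varrho$ and $\|y\|_Y$ as $h$, contradicting uniqueness of the partial minimizer. So $\ell=0$. We have shown that
$$
u=f(r)e^{iN\theta}\iff|u|\text{ is radial}\iff\Psi_p(0,\sigma)\ge0. \tag{6.7}
$$

**Proof of Theorem 1(ii) and (iv).** Uniqueness follows from this section and Lemma 4. Ground states are precompact in the energy space when $(a,\Omega)$ stays in a compact set, because the trap is confining and $a<a^*$. Uniqueness then gives continuity of the positive ground state. Part (iv) follows from (5.4) and (6.1). ∎

## 7. The transition and the bulk zeros

**Proof of Theorem 1(i).** We first show that a ground state with radial modulus has $\sigma\le C_1$, uniformly for $a<a^*$.

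The diamagnetic and Gagliardo–Nirenberg inequalities give
$$
\frac{\Omega^2}8\int(r^2-1)^2|u|^2\le E_{a,\Omega}\le C\Omega .
$$
So the mass in $\{r<\frac34\}$ is $O(\varepsilon^2)$. By (1.2) with a cutoff,
$$
\int_{r<1/2}|u|^4\le C\varepsilon^2(Q(u)+1).
$$
If $|u|$ is radial, then $|u|^2\le CQ(u)^{1/2}$ for $r\ge\frac12$. Therefore $\|u\|_4^4\le C\varepsilon^2Q(u)+CQ(u)^{1/2}$. Since $Q(u)\le E_0+\frac{a^*}2\|u\|_4^4$, we get $Q(u)\le C\Omega$. Hence
$$
E_{a,\Omega}\ge E_0-C\sigma .
$$
On the other hand, (iii) and the asymptotics of $e_{\alpha,\sigma}$ give $E_{a,\Omega}\le E_0-c\sigma^2$ for large $\sigma$ and small $a$. Since $E_{a,\Omega}$ decreases in $a$, this extends to all $a<a^*$ with a smaller $c$. Thus $\sigma\le C_1$.

It now suffices to prove (i) along a sequence $\Omega\to\infty$ with $s$ constant and $\alpha\to\alpha_*$. Section 6.2 provides a fixed interval $I$, a neighbourhood of $\sigma_c(\alpha_*)$ in $[0,\infty)$, on which (6.5)–(6.7) hold. On $I$, the function $\Psi_p(0,\cdot)$ has derivative at most $-c$. Also
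$$
|\Psi_p(0,\sigma_c(\alpha))|\le C\sigma_c(\alpha)\varepsilon^2 .
$$
It therefore has a unique zero $\hat\sigma=\sigma_c(\alpha)(1+O(\varepsilon^2))$.

By (6.7), for positive $\sigma\in I$ the ground state is a centred vortex if $\sigma\le\hat\sigma$ and has nonradial modulus otherwise. On $(0,C_1]\setminus I$ the same alternative holds for all large $\Omega$. Indeed, a sequence of exceptions would contradict the last paragraph of Section 6.1. The range $\sigma>C_1$ was treated above.

Set $a_c=\varepsilon\hat\sigma$. Its second expression follows from (1.1), and $f>0$ by Lemma 4. ∎

**Proof of Corollary 3.** Let $u$ be the positive ground state. It is real on the ray $\theta=\pi$. The function
$$
T(\Omega)=\varepsilon^{-1/2}\int_{1-\varepsilon}^{1+\varepsilon}u(r,\pi)\,dr
$$
is continuous by Theorem 1(ii).

Take $\Omega=l+\sqrt2$ with $l\to\infty$. Then $N=l$ and $\alpha\to0$ by (1.1), so $h\to h_{0,\sigma}$ in $H^1$. For $z=Sh_>+w$, the trace and diamagnetic inequalities and Lemma 5(b) give
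$$
\int|z(r,\pi)|^2dr\le2\|z\|_2\,Q(z)^{1/2}\le C\varepsilon .
$$
For $Sh_<$ we use Lemma 5(c) and the $\ell^1$ convergence of $(h_j)$. This yields
$$
(-1)^l\,T(l+\sqrt2)\to h_{0,\sigma}(\pi)\int_{-1}^1\chi .
$$
The function $h_{0,\sigma}$ is either a positive constant or the series of Theorem 2 with $d=0$. That series is strictly positive by Poisson summation.

So $T$ vanishes somewhere between $l+\sqrt2$ and $l+1+\sqrt2$. For that $\Omega$, the real function $u(\cdot,\pi)$ has a zero in $[1-\varepsilon,1+\varepsilon]$. ∎

## 8. The next term: proof of Theorem 1(v)

Let $\sigma\to\infty$ and $\delta\to0$. By (6.4) and (5.7),
$$
\min\widehat R=R(h^\circ,0)+\min_{w\in Z}\big\{\|w\|_Z^2+D_wR(h^\circ,0)w\big\}+O(\delta^3). \tag{8.1}
$$
The Euler–Lagrange equation shows that $\sigma^{-1/2}h^\circ(\cdot/\sigma)$ is bounded in every $H^l$. By interpolation, its difference from $H$ tends to zero in $H^2(-\pi\sigma,\pi\sigma)$. Also $\|h^\circ_>\|_Y=O(\delta^l)$ for every $l$. We will use
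$$
\int H^2H'^2=\frac{k^3}{15},\qquad \int H^6=\frac{2k^2}{15},\qquad k=\frac{9\Gamma}4 .
$$

**The lowest band.** We have $\|Sh^\circ\|_2^2=1+O(m\varepsilon^2)+O(\delta^3)=1+o(\delta^2)$.

In $\varepsilon\|Sh^\circ\|_4^4$, expand the exponential in Lemma 5(d) to first order. The coefficient errors, including those from the $\kappa_j$, are $O(\varepsilon^2(1+|\mathbf j|)+\varepsilon^4|\mathbf j|^4)$. They contribute $O(\delta^2+m\delta^4)=o(m\delta^2)$.

When $j_1+j_2=j_3+j_4$, we have $\sum_i(j_i-\bar\jmath)^2=\frac12(j_1-j_2)^2+\frac12(j_3-j_4)^2$. Moreover,
$$
\frac1{2\pi}\sum_{j_1+j_2=j_3+j_4}(j_1-j_2)^2\prod_ih^\circ_{j_i}
=2\int\overline{h^\circ}^{\,2}\big((h^{\circ\prime})^2-h^\circ h^{\circ\prime\prime}\big)
=\Big(8\int H^2H'^2+o(1)\Big)\sigma^3 .
$$
Consequently,
$$
m^2R(h^\circ,0)-e_{\alpha,\sigma}
=\Big(\frac\Gamma2\cdot\frac{8\beta}{81}\cdot\frac{8k^3}{15}+o(1)\Big)\varepsilon^2\sigma^4
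=\Big(\frac{3\beta\Gamma^4}{10}+o(1)\Big)\varepsilon^2\sigma^4. \tag{8.2}
$$

**The higher bands.** Let $\mathcal G$ vanish on all $\Phi_j$ and invert the operator of $K$ on their orthogonal complement. Then $\|\mathcal G\|\le C\varepsilon^2$. After multiplication by $m^2$, the second term in (8.1) equals
$$
-a^2(1+o(1))\langle f,\mathcal Gf\rangle,\qquad f=|Sh^\circ|^2Sh^\circ .
$$
By (5.4), (5.5) and the $L^6$ bound in (1.2),
$$
f=\chi_\varepsilon^3\,e^{iN\theta}|h^\circ|^2h^\circ+o(m/\varepsilon)\quad\text{in }L^2 .
$$
The Fourier mass of $|h^\circ|^2h^\circ$ is concentrated at $|j|=O(m)$, where $q\to0$. In these modes, the expectation of $\mathcal G$ in $\chi_\varepsilon^3$ converges to $\Lambda=\langle\chi^3,\zeta\rangle$, where
$$
(-\partial_t^2+\beta^2t^2-\beta)\zeta=\chi^3-\Gamma\chi,\qquad \zeta\perp\chi .
$$
Indeed, a cutoff of the Schwartz function $\zeta$ solves the rescaled equation in each such mode up to $o(1)$ in $L^2$, and $\varepsilon^{-2}\mathcal G$ is bounded. In the other modes the expectation is uniformly bounded.

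Let $\chi_l$ be the normalized oscillator eigenfunctions, with eigenvalues $(2l+1)\beta$. The Hermite generating function gives $\langle\chi^3,\chi_{2l}\rangle^2=\Gamma^2\binom{2l}l16^{-l}$, and the odd coefficients vanish. Hence
$$
\Lambda=\frac{\Gamma^2}{4\beta}\sum_{l\ge1}\binom{2l}l\frac{16^{-l}}l=\frac{\Gamma^2}{2\beta}\log(8-4\sqrt3).
$$
Using $\beta^2=\frac92$, the contribution of the higher bands is
$$
-a^2(\Lambda+o(1))\|h^\circ\|_6^6=-\Big(\frac{3\beta\Gamma^4}{40}\log(8-4\sqrt3)+o(1)\Big)\varepsilon^2\sigma^4 .
$$
Adding this to (8.2) proves (v). ∎
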